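\documentclass[onecolumn,12pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\dc}{d_{\mathrm c}}

\begin{document}
\title{Degrees of Freedom of Cache-Aided Wireless Cellular Networks: Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the per-user degrees of freedom (DoF) of a square-grid cellular network in which each user hears four base stations (BSs), each caching a fraction $\mu$ of the library. The main theorem of Cao and Tao gives a piecewise linear bound on the reciprocal DoF. Its central claim is that their cache placement achieves DoF $\frac67$ at $\mu=\frac12$. We do not prove that theorem at full strength, because for their placement it is false. No delivery scheme, linear or not, exceeds $\frac56$ at $\mu=\frac12$, and the claimed bound fails for every $\mu\in(\frac{37}{76},1)$. The same short argument reproves their upper bound on the DoF. On the positive side, one alignment lemma gives reciprocal DoF at most $2-\mu$ for their placement, which is optimal at $\mu=\frac14$. With a different uncoded placement, the lemma proves the claimed bound for $\mu\in[\frac14,\frac{13}{28}]\cup[\frac23,1]$ and comes within $\frac1{12}$ of it elsewhere. Whether some uncoded placement meets the bound in the remaining range is left open.
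\end{abstract}

\section{Introduction}
The information-theoretic study of caching goes back to \cite{MN}. When the caches are at the transmitters, shared content permits zero-forcing, while unshared content can be handled by interference alignment. These two gains were combined for fully connected networks in \cite{MN2,XTL}. Locally connected networks were treated in \cite{XTZ} on a line, and in \cite{NMA} on a hexagonal grid under one-shot linear delivery.

Cao and Tao \cite{CT} consider a square grid with unrestricted delivery. They divide the BSs into four classes and store each subfile on a union of classes, which we call the \emph{class placement}. Using it, they assert in \cite[Theorem 1]{CT} that the reciprocal per-user DoF is at most
\begin{equation}\label{claim}
f(\mu)=\begin{cases}\frac{17}{6}-\frac{10}{3}\mu,&\mu\in[\frac14,\frac12),\\[2pt]
\frac43-\frac13\mu,&\mu\in[\frac12,1].\end{cases}
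\end{equation}
Together with their converse \cite[Theorem 3]{CT}, this would determine the DoF of the class placement for $\mu\ge\frac12$. The difficult point is $\mu=\frac12$, where the proof rests on the independence of a large family of polynomials.

That step is incorrect, and no other delivery scheme can repair it. The statement of \cite[Theorem 1]{CT} can also be read as allowing any uncoded placement, so we treat both readings. Our results are as follows.

$\bullet$ \emph{Achievable DoF}: We derive every scheme from one lemma, which needs only a matching condition and a comparison of degrees. For the class placement it proves the bound \eqref{claim} on $[\frac14,\frac5{14}]$ and at $\mu=1$. For a new placement it proves the bound on $[\frac14,\frac{13}{28}]\cup[\frac23,1]$.

$\bullet$ \emph{Converse}: For the class placement we show that the bound \eqref{claim} is false on $(\frac{37}{76},1)$. The proof compares the information that three overlapping cache groups must send through the same BSs. It also yields \cite[Theorem 3]{CT}. This converse does not apply to other placements.

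Several ingredients are known. Alignment along polynomials in the channel coefficients is due to Cadambe and Jafar \cite{CJ}. It is used with cyclic placements in \cite{XTZ}, for multi-antenna X networks in \cite{SGGJ}, and after zero-forcing in \cite{AEV,MN2,XTL}. Zero-forcing toward an idle receiver from both sides comes from the treatment of Wyner's network in \cite{EAV}. Reconstructing inputs from a few outputs is the usual genie argument of \cite{CJ,GENE,CT}. To our knowledge, the placement of Section~\ref{rect} and the combination of cache groups in Section~\ref{upper} are new. No result of these papers is assumed.

Section II fixes the model. Sections III and IV contain the achievability and the converse, and Section V concludes. A routine noise estimate is proved in the Appendix.

Notations: $[m]=\{1,\dots,m\}$. A set used as a subscript denotes the corresponding collection of variables.

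\section{System Model}
\subsection{Cellular Network Model}
We use the model of \cite{CT} with rescaled coordinates. For even $n$, the BSs form the set $\Phi=\{0,\dots,n\}^2$, and the $K=n^2$ users form the set $\Psi=\{0,\dots,n-1\}^2$. User $u=(i,j)$ occupies the unit cell with corners $\mathcal M_u=\{i,i+1\}\times\{j,j+1\}$ and receives
\[
Y_u(t)=\sum_{b\in\mathcal M_u}h_{u,b}(t)X_b(t)+N_u(t).
\]
The noises are independent $\mathcal{CN}(0,1)$ variables, and each BS has average power at most $P$. The channel coefficients are known to all nodes and are i.i.d. over links and time. Their distribution is continuous, and we make explicit the usual condition $\mathbb E\log(1+|h|^2)<\infty$. Any nonzero polynomial in the coefficients is almost surely nonzero.

Let $\mathcal B_1,\mathcal B_2,\mathcal B_3,\mathcal B_4$ be the BSs whose coordinates are (even, even), (odd, even), (even, odd) and (odd, odd), respectively. Define user classes $\mathcal U_1,\dots,\mathcal U_4$ in the same way. Each user hears one BS of each class, and two users of the same class hear no common BS.

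\subsection{Cache Model}
The library has at least $K$ independent uniform files of $F$ bits. Before the demands are known, each BS stores a fraction $\mu\in[\frac14,1]$ of the library without coding. The \emph{cache group} of a subfile is the set of BSs that store it. The signal of a BS is a function of its cache, the demands and the channel.

In the class placement, each file has one subfile for each $J\subseteq[4]$ with $|J|\in\{1,2,4\}$. Its cache group is $\bigcup_{k\in J}\mathcal B_k$ and its size is $\theta_{|J|}F$, where
\begin{equation}\label{theta}
(\theta_1,\theta_2,\theta_4)=\begin{cases}
\left(\frac12-\mu,\ \frac{4\mu-1}{6},\ 0\right),&\mu\in[\frac14,\frac12],\\[2pt]
\left(0,\ \frac{1-\mu}{3},\ 2\mu-1\right),&\mu\in[\frac12,1].\end{cases}
\end{equation}
This is the placement of \cite[Section II-B]{CT} with the memory sharing written out.

\subsection{Performance Metric}
A rate $F/T$ is achievable if, for every demand vector, each user decodes its file from $T$ slots with error probability tending to zero as $F\to\infty$. The per-user DoF is the limit, as $P\to\infty$, of the largest achievable rate divided by $\log P$. As in \cite{CT}, the margin of the network is ignored, which means that we then let $n\to\infty$. Our bounds hold with either upper or lower limits.

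We write $\dc(\mu)$ for the DoF under the class placement and $d(\mu)$ for the DoF under the best uncoded placement. Splitting each file between two schemes and delivering the parts in turn shows that $1/d$ is convex in $\mu$. This is memory sharing \cite{MN}.

\section{Achievable DoF}
Both theorems of this section hold for every $n$.

\begin{theorem}\label{classach}
The class placement satisfies $1/\dc(\mu)\le 2-\mu$ for all $\mu\in[\frac14,1]$.
\end{theorem}

\begin{theorem}\label{freeach}
Let $k,k'\ge1$ be integers, and put $\ell=2^{k+1}-2$ and $\ell'=2^{k'+1}-2$. Then
\[
\frac1{d(\mu)}\le1+\frac{\ell+\ell'-1}{\ell\ell'}
\qquad\text{at}\qquad
\mu=\Big(1-\frac k\ell\Big)\Big(1-\frac{k'}{\ell'}\Big).
\]
\end{theorem}

\subsection{A Common Delivery Lemma}
A \emph{plan} declares some users \emph{idle} and partitions the four links of every other user into sets called \emph{ports}. Alignment will turn each port into a separate receiver and confine all interference to the idle users.

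A set $\mathcal A$ of BSs \emph{serves} a port $\rho$ if there is $\mathcal B\subseteq\mathcal A$ with the following property. The ports having a link to $\mathcal B$ include $\rho$, and they can be matched along their links to distinct BSs of $\mathcal B$.

\begin{lemma}\label{delivery}
Suppose that each file consists of $M$ equal subfiles. Consider a finite list of plans in which every user has $M$ ports in total and is idle in at most $D$ plans. Suppose that the ports of each user can be paired bijectively with its requested subfiles so that each port is served by the cache group of its subfile. Then the DoF $M/(M+D)$ is achievable.
\end{lemma}

\begin{IEEEproof}
We first regard the channel coefficients of one slot as indeterminates.

\emph{Zero-forcing.} For a port $\sigma$ and an input vector $\mathbf x$, let $y_\sigma(\mathbf x)=\sum_{(u,b)\in\sigma}h_{u,b}x_b$. Fix a port $\rho$ and a matching that serves it. The channel matrix from the matched BSs to the matched ports is square. Its nonzero entries are distinct indeterminates, so the matching makes its determinant a nonzero polynomial. Let $\mathbf v_\rho$ be the column of its adjugate indexed by $\rho$, extended by zeros. Then $\mathbf v_\rho$ is supported on the cache group, and
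\[
y_\rho(\mathbf v_\rho)\ne0,\qquad y_\sigma(\mathbf v_\rho)=0\quad\text{for every other port $\sigma$ of the plan}.
\]
The entries of $\mathbf v_\rho$ are homogeneous of degree one in the coefficients of each matched port other than $\rho$. They involve no other variables.

\emph{Alignment.} Introduce one more variable $z$. For a plan $\pi$, let $V_\pi(m)$ be the space of polynomials that are homogeneous of degree $m$ in the coefficients of each port, and have total degree at most $m$ in the remaining variables. The remaining variables are $z$ and the coefficients of the idle users. For a port $\rho$ of $\pi$, define $Q_\rho(m)$ in the same way, but with $m-1$ in place of $m$ for the remaining variables and for the matched ports other than $\rho$.

The dimensions of these spaces are products of binomial coefficients. They are nonconstant polynomials in $m$ with the same leading term. Given a large $N$, let $m_\pi$ be the largest $m$ with $\dim V_\pi(m)\le N$, and write $V_\pi,Q_\rho$ for the spaces at $m_\pi$. All of them have dimension at most $N$ and at least $(1-o(1))N$. Choose integers $e_\pi\geq 0$ for which the intervals $[e_\pi,e_\pi+m_\pi]$ are disjoint.

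For each $g$ in a basis of $Q_\rho$, send one symbol of the subfile paired with $\rho$ along $z^{e_\pi}g\,\mathbf v_\rho$. The coefficient with which it is received is as follows.
\begin{itemize}
\item At a user that is idle in $\pi$, it lies in $z^{e_\pi}V_\pi$.
\item At the owner of $\rho$, it equals $z^{e_\pi}g\,y_\rho(\mathbf v_\rho)$. This has degree $m_\pi+1$ in port $\rho$ and degree $m_\pi$ in every other port of $\pi$.
\item At every other user, it is zero.
\end{itemize}
The degree in $z$ distinguishes the plans, and the degrees in the ports distinguish the ports of one plan. Hence at each user the $M$ signal spaces and the at most $D$ interference spaces form a direct sum, of dimension at most $(M+D)N$.

\emph{Decoding.} Repeat the symbols over $(M+D)N$ slots, evaluating the precoders at the channel of each slot. If polynomials $g_1,\dots,g_s$ are linearly independent, then $\det[g_i(\xi_t)]_{i,t\in[s]}$ is a nonzero polynomial in the separate variable sets $\xi_1,\dots,\xi_s$. This follows by induction on $s$, expanding along the last slot. Fix the values of $z$ in the slots so that the determinant of each user remains a nonzero polynomial in the channel coefficients. Almost surely, every user can then isolate all its symbols by a linear operation.

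Scale the inputs of each slot by a common positive factor to meet the power constraint. Each symbol sees a Gaussian channel with signal-to-noise ratio $\eta P$, where $\eta>0$ almost surely and does not depend on $P$. Coding over many blocks gives it rate $\mathbb E\log(1+\eta P)$, which is at least $(1-o(1))\log P$ by Fatou's lemma. Each user therefore obtains $(1-o(1))MN$ DoF in $(M+D)N$ slots. Let $N\to\infty$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{classach} (No, Partial and Full BS Cooperation)}
Let $\kappa\in\{1,2,4\}$, and partition $[4]$ into $\kappa$ sets $J_1,\dots,J_\kappa$ of equal size. Consider the $\kappa$ subfiles with cache groups $\mathcal A_j=\bigcup_{k\in J_j}\mathcal B_k$. We use $\kappa$ plans. In plan $i$, the users outside $\bigcup_{k\in J_i}\mathcal U_k$ are idle. Every other user has $\kappa$ ports, of which the $j$-th consists of its links to $\mathcal A_j$.

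The ports linked to $\mathcal A_j$ are exactly the $j$-th ports. Take a bijection $\varphi:J_i\to J_j$, and match each user of $\mathcal U_k$ to its BS in $\mathcal B_{\varphi(k)}$. These BSs are distinct, so $\mathcal A_j$ serves every $j$-th port. Lemma~\ref{delivery} with $M=\kappa$ and $D=\kappa-1$ gives reciprocal DoF $2-1/\kappa$ for these subfiles.

Use $\kappa=4$ for the subfiles with $|J|=1$, and $\kappa=1$ for the subfile with $|J|=4$. The six subfiles with $|J|=2$ form three complementary pairs, and we use $\kappa=2$ for each pair. By \eqref{theta},
\[
1/\dc\le\tfrac74\cdot4\theta_1+\tfrac32\cdot6\theta_2+\theta_4=2-\mu .
\]
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{freeach} (Cooperation on Rectangles)}\label{rect}
For an integer $i$ and a nonzero integer $\alpha$, put
\[
\mathcal I(i,\alpha)=\begin{cases}\{i+1,\dots,i+\alpha\},&\alpha>0,\\ \{i+\alpha+1,\dots,i\},&\alpha<0.\end{cases}
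\]
These are the $|\alpha|$ nearest BS columns on one side of user column $i$.

\emph{Placement.} Let $\mathcal G\subset\mathbb Z$ be a set of period $\ell$ whose successive gaps in a period are $2,4,\dots,2^k$. It has $k$ points per period. Let $x$ and $x+2^r$ be consecutive points of $\mathcal G$, and let $x\le i<x+2^r$. The intervals $\{x+1,\dots,i\}$ and $\{i+1,\dots,x+2^r-1\}$ avoid $\mathcal G$, and their lengths sum to the odd number $2^r-1$. Write the longer one as $\mathcal I(i,\lambda(i))$.

As $i$ crosses this gap, $\lambda(i)$ takes each of the values $\pm2^{r-1},\dots,\pm(2^r-1)$ once. Over a period it therefore takes each of the values $\pm1,\dots,\pm\ell/2$ once. Define $\mathcal G'$ and $\lambda'$ from $k'$ in the same way.

Split each file into $\ell\ell'$ equal subfiles indexed by $(a,a')\in\mathbb Z_\ell\times\mathbb Z_{\ell'}$. Store subfile $(a,a')$ at BS $(p,q)$ exactly when $p-a\notin\mathcal G$ and $q-a'\notin\mathcal G'$. Each BS stores the fraction $\mu$ given in the theorem.

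For user $(i,j)$, give this subfile the label $(\alpha,\alpha')=(\lambda(i-a),\lambda'(j-a'))$. Every label with $1\le|\alpha|\le\ell/2$ and $1\le|\alpha'|\le\ell'/2$ occurs exactly once. The subfile with label $(\alpha,\alpha')$ is stored throughout the rectangle
\begin{equation}\label{rectangle}
\big(\mathcal I(i,\alpha)\times\mathcal I(j,\alpha')\big)\cap\Phi .
\end{equation}

\emph{Delivery.} There is one plan for each $(s,s')\in\mathbb Z_\ell\times\mathbb Z_{\ell'}$. In it, user $(i,j)$ is idle if $i\equiv s\pmod\ell$ or $j\equiv s'\pmod{\ell'}$. Each user is thus idle in $D=\ell+\ell'-1$ plans.

Extend the idle rows and columns periodically over the plane. Cut the $\ell$ BS columns between two consecutive idle columns into a left half and a right half, and do the same for the rows. This divides the BSs into tiles of size $\frac\ell2\times\frac{\ell'}2$, each bordered by one idle column and one idle row. The ports of a non-idle user are its sets of links to a common tile.

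Label a port of user $(i,j)$ by $(\alpha,\alpha')$ if its tile is bordered by the idle column $i+\alpha$ and the idle row $j+\alpha'$. Each label above occurs exactly once among the ports of this user, namely in the plan $(s,s')=(i+\alpha,j+\alpha')$. Pair each port with the subfile having the same label.

It remains to check that \eqref{rectangle} serves this port. The rectangle lies in the tile and extends from the user to the idle column and the idle row. Suppose that $\alpha,\alpha'>0$. A non-idle user $(x,y)$ hearing the rectangle satisfies $i\le x<i+\alpha$ and $j\le y<j+\alpha'$, and it has just one port in the tile. Match that port to BS $(x+1,y+1)$, which belongs to \eqref{rectangle}. If $\alpha<0$, the range is $i+\alpha<x\le i$ and we use $x$ in place of $x+1$. The case $\alpha'<0$ is treated in the same way. The matched BSs are distinct, so Lemma~\ref{delivery} applies with $M=\ell\ell'$. \hfill$\blacksquare$

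\subsection{Comparison with the Bound in \cite{CT}}
\begin{corollary}\label{range}
The inequality $1/\dc\le f$ holds on $[\frac14,\frac5{14}]\cup\{1\}$. The inequality $1/d\le f$ holds on $[\frac14,\frac{13}{28}]\cup[\frac23,1]$, and $1/d\le f+\frac1{12}$ holds on all of $[\frac14,1]$.
\end{corollary}

\begin{IEEEproof}
The first statement is a comparison of $2-\mu$ with \eqref{claim}. For the others, Theorems~\ref{classach} and \ref{freeach} give the following points. The column $\mu=\frac12$ comes from its two neighbors by memory sharing.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
(k,k')&(1,1)&(2,2)&&(2,3)&(3,3)&(3,4)&\\ \hline
\mu&\frac14&\frac49&\frac12&\frac{11}{21}&\frac{121}{196}&\frac{143}{210}&1\\
\text{bound on }1/d&\frac74&\frac{47}{36}&\frac54&\frac{103}{84}&\frac{223}{196}&\frac{463}{420}&1\\
\text{bound minus }f&-\frac14&-\frac5{108}&\frac1{12}&\frac{17}{252}&\frac1{98}&-\frac1{252}&0
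\end{array}
\]
Under memory sharing, the last row interpolates linearly between consecutive columns. Its maximum is $\frac1{12}$. It changes sign only at $\mu=\frac{13}{28}$ and at $\mu=\frac{121}{196}+\frac{18}{25}\cdot\frac{187}{2940}<\frac23$.
\end{IEEEproof}

\section{Converse}
In this section the placement is the class placement and the delivery scheme is arbitrary.

\subsection{Bounds on the Residual Uncertainty}
Fix $n$, distinct demands, and a family of reliable codes with per-user DoF $d_0$. Put $\delta=1-d_0$. All entropies and mutual informations are conditioned on the channel sequence and the unrequested files, and are divided by $T\log P$. The symbol $\lesssim$ denotes an inequality up to terms that vanish as $F\to\infty$ and then $P\to\infty$.

Let $W$ denote all requested files. For a set $\mathcal S$ of subfile indices, let $W_{\mathcal S}$ be their subfiles with index in $\mathcal S$, and let $W_{\mathcal S^c}$ be the rest. Let $w(\mathcal S)$ be the fraction of a file indexed by $\mathcal S$, and let $\mathcal A_{\mathcal S}$ be the union of the corresponding cache groups. The inputs of BSs outside $\mathcal A_{\mathcal S}$ are functions of $W_{\mathcal S^c}$.

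For each BS $b$, let $Z_b$ be its input sequence plus fresh $\mathcal{CN}(0,1)$ noise. We call the sequences $Y_u$ and $Z_b$ \emph{observations}. They are independent given $W$.

\begin{lemma}\label{noise}
Let $O$ be an observation.
\begin{enumerate}
\item[(a)] $I(W;O)\lesssim1$.
\item[(b)] Let $\mathcal O$ be a set of other observations. Suppose that, for almost every channel matrix, the noiseless part of $O$ is a linear combination of the noiseless parts of $\mathcal O$ and the inputs outside $\mathcal A_{\mathcal S}$. Then $I(W_{\mathcal S};O\mid\mathcal O,W_{\mathcal S^c})\lesssim0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

For $\mathcal B\subseteq\Phi$, define the residual uncertainty
\[
U_{\mathcal S}(\mathcal B)=H(W_{\mathcal S}\mid Z_{\mathcal B},W_{\mathcal S^c}).
\]

\begin{lemma}\label{residual}
Write $w=w(\mathcal S)$.
\begin{enumerate}
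\item[(a)] $U_{\mathcal S}(\mathcal B)\gtrsim Kwd_0-|\mathcal B|$, and $U_{\mathcal S}(\Phi)\lesssim0$.
\item[(b)] Let $\mathcal B\subseteq\mathcal B'$ and $\mathcal R\subseteq\Psi$. Suppose that the inputs of $\mathcal B'$ can almost surely be solved for linearly from the noiseless outputs of $\mathcal R$ and the inputs of $\mathcal B\cup(\Phi\setminus\mathcal A_{\mathcal S})$. Then
\[
U_{\mathcal S}(\mathcal B)-U_{\mathcal S}(\mathcal B')\lesssim|\mathcal R|(\delta+wd_0).
\]
\item[(c)] If $\mathcal S$ is the disjoint union of $\mathcal S_1,\dots,\mathcal S_r$, then $U_{\mathcal S}(\mathcal B)\ge\sum_{j=1}^rU_{\mathcal S_j}(\mathcal B)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Because the observations are independent given $W$, conditioning on other observations can only decrease $I(W_{\mathcal S};O\mid W_{\mathcal S^c})$. We use this fact with the chain rule to bound observations one at a time.

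(a) The first inequality follows from Lemma~\ref{noise}(a). For the second,
\[
U_{\mathcal S}(\Phi)\le H(W_{\mathcal S}\mid Y_\Psi)+I(W_{\mathcal S};Y_\Psi\mid Z_\Phi,W_{\mathcal S^c})\lesssim0
\]
by Fano's inequality and Lemma~\ref{noise}(b).

(b) The difference equals $I(W_{\mathcal S};Z_{\mathcal B'\setminus\mathcal B}\mid Z_{\mathcal B},W_{\mathcal S^c})$, which is at most
\[
\sum_{u\in\mathcal R}I(W_{\mathcal S};Y_u\mid W_{\mathcal S^c})
+I(W_{\mathcal S};Z_{\mathcal B'\setminus\mathcal B}\mid Y_{\mathcal R},Z_{\mathcal B},W_{\mathcal S^c}).
\]
The last term is $\lesssim0$ by Lemma~\ref{noise}(b). User $u$ decodes its own subfiles outside $\mathcal S$, so Fano's inequality and Lemma~\ref{noise}(a) give
\[
I(W_{\mathcal S};Y_u\mid W_{\mathcal S^c})=I(W;Y_u)-I(W_{\mathcal S^c};Y_u)\lesssim1-(1-w)d_0=\delta+wd_0 .
\]

(c) By the chain rule, $U_{\mathcal S}(\mathcal B)=\sum_jH(W_{\mathcal S_j}\mid Z_{\mathcal B},W_{\mathcal S^c},W_{\mathcal S_1},\dots,W_{\mathcal S_{j-1}})$. Conditioning the $j$-th term also on $W_{\mathcal S_{j+1}},\dots,W_{\mathcal S_r}$ cannot increase it, and turns it into $U_{\mathcal S_j}(\mathcal B)$.
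\end{IEEEproof}

\subsection{Upper Bound on Per-User DoF}\label{upper}
\begin{theorem}\label{converse}
Under the class placement, every delivery scheme is subject to
\[
\frac1{\dc(\mu)}\ge\begin{cases}
\max\left\{\frac{5-6\mu}{2},\ \frac{11-8\mu}{6},\ \frac{8-4\mu}{5}\right\},&\mu\in[\frac14,\frac12],\\[3pt]
\frac{7-2\mu}{5},&\mu\in[\frac12,1].\end{cases}
\]
In particular, $\dc(\frac12)\le\frac56$, and $1/\dc(\mu)>f(\mu)$ for all $\mu\in(\frac{37}{76},1)$.
\end{theorem}

\begin{IEEEproof}
Call a BS \emph{interior} if both its coordinates lie in $[2,n-2]$. The other BSs form a margin $\partial$ of size $O(n)$. Color the interior BSs of $\mathcal B_1$ as a checkerboard: let $\mathcal C$ contain those $(p,q)$ with $p+q\equiv0\pmod4$, and let $\mathcal E$ contain the rest. Both sets have size $K/8+O(n)$. We bound $U_{\mathcal S}(\Phi\setminus\mathcal E)$ from both sides.

\emph{Step 1: upper bound.} A user that hears $e\in\mathcal E$ hears no other BS of $\mathcal B_1$. Hence one user for each $e$ determines the inputs of $\mathcal E$ from all the other inputs. By Lemma~\ref{residual}(a) and (b), every $\mathcal S$ satisfies
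\begin{equation}\label{up}
U_{\mathcal S}(\Phi\setminus\mathcal E)\lesssim\tfrac K8\big(\delta+w(\mathcal S)d_0\big)+O(n).
\end{equation}

\emph{Step 2: lower bound.} Suppose that $\mathcal A_{\mathcal S}\subseteq\mathcal B_1\cup\mathcal B_j$ for some $j\in\{2,3,4\}$. Take as known the inputs of $\partial$ and the inputs outside $\mathcal B_1\cup\mathcal B_j$. We claim that three of the four users around each $c\in\mathcal C$ determine all inputs of $\mathcal C\cup\mathcal B_j$.

Let $j=2$. Within $\mathcal B_1\cup\mathcal B_2$, the two users to the left of $c$ hear only $c$ and $c-(1,0)$. Their $2\times2$ channel matrix is almost surely invertible, so they determine both inputs. One user to the right of $c$ then determines the input of $c+(1,0)$. Every interior BS of $\mathcal B_2$ has a horizontal neighbor in $\mathcal C$, which proves the claim. The case $j=3$ follows by exchanging the coordinates.

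Let $j=4$. Every interior BS of $\mathcal B_4$ has the form $c'+(1,\pm1)$ with $c'\in\mathcal C$. Process $\mathcal C$ from left to right. When $c$ is reached, the input of $c-(1,1)$ is known, because that BS either lies in $\partial$ or was treated with an earlier $c'$. The lower-left user of $c$ now determines the input of $c$. The two users to the right of $c$ then determine the inputs of $c+(1,\pm1)$. This proves the claim.

Apply Lemma~\ref{residual}(b) with $\mathcal B=\partial$ and $\mathcal B'=\Phi\setminus\mathcal E$, and bound $U_{\mathcal S}(\partial)$ by part (a). We obtain
\begin{equation}\label{low}
U_{\mathcal S}(\Phi\setminus\mathcal E)\gtrsim Kw(\mathcal S)d_0-\tfrac{3K}8\big(\delta+w(\mathcal S)d_0\big)-O(n).
\end{equation}

\emph{Step 3: combining cache groups.} Let $\mathcal S_1,\dots,\mathcal S_r$ be disjoint sets to which Step 2 applies, and let $w$ be their total weight. By Lemma~\ref{residual}(c), the sum of their lower bounds \eqref{low} is at most the upper bound \eqref{up} for their union. Dividing by $K$ gives
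\[
wd_0-\tfrac38(r\delta+wd_0)\le\tfrac18(\delta+wd_0)+O(1/n).
\]
That is, $4wd_0\le(3r+1)(1-d_0)+O(1/n)$. Letting $n\to\infty$,
\begin{equation}\label{key}
\frac1{\dc}\ge1+\frac{4w}{3r+1}.
\end{equation}
Take $r=3$ and
\[
\mathcal S_1=\big\{\{1\},\{2\},\{1,2\}\big\},\quad
\mathcal S_2=\big\{\{3\},\{1,3\}\big\},\quad
\mathcal S_3=\big\{\{4\},\{1,4\}\big\}.
\]
Then $1/\dc\ge1+\frac25(4\theta_1+3\theta_2)$. By \eqref{theta}, this is $\frac{8-4\mu}5$ for $\mu\le\frac12$ and $\frac{7-2\mu}5$ for $\mu\ge\frac12$. Taking $r=1$ and $\mathcal S_1$ alone gives $1/\dc\ge1+2\theta_1+\theta_2$, which is $\frac{11-8\mu}6$ for $\mu\le\frac12$.

For the remaining bound, let $\mathcal S=\{\{1\}\}$. One user for each BS of $\mathcal C\cup\mathcal E$ suffices to pass from $\partial$ to $\Phi$ in Lemma~\ref{residual}(b). Hence $\theta_1d_0\le\frac14(\delta+\theta_1d_0)+O(1/n)$. This gives $1/\dc\ge1+3\theta_1$, which is $\frac{5-6\mu}2$ for $\mu\le\frac12$.

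Finally, $\frac{8-4\mu}5>\frac{17}6-\frac{10}3\mu$ exactly when $\mu>\frac{37}{76}$, and $\frac{7-2\mu}5>\frac{4-\mu}3$ exactly when $\mu<1$.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{converse} contains \cite[Theorem 3]{CT}. With Theorem~\ref{classach}, it gives $\dc(\frac14)=\frac47$ and $\frac23\le\dc(\frac12)\le\frac56$. At $\mu=\frac12$, one cache group in \eqref{key} gives the value $\frac67$ of \cite{CT}. Two groups that share the class $\mathcal B_1$ already give $\frac{21}{25}<\frac67$. The failure is not a margin effect, since the margin contributes only $O(1/n)$.
\end{remark}

\begin{remark}
The error in \cite{CT} is the linear independence asserted in its Appendix B. The precoders there are monomials in the effective interference gains, and these gains satisfy polynomial identities.

To see this, take three consecutive BSs in a row of $\mathcal B_1\cup\mathcal B_2$ and the four users that each hear two of them. Take four further users in the same two user rows but in other columns. Consider the $4\times4$ matrix of gains with which the subfiles $\{1,2\}$ of the latter users reach the former. It factors through three antennas, so its determinant vanishes identically. All sixteen entries are among the generators of the monomials in \cite{CT}.

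Expand the determinant and multiply it by the product of all generators. The result is a linear relation among $24$ formally distinct monomials with exponents in $\{1,2\}$. The precoding matrices therefore have dependent columns as soon as the exponent $2$ is allowed.
\end{remark}

\section{Conclusion}
For the placement used in \cite{CT}, the bound \eqref{claim} is true on $[\frac14,\frac5{14}]\cup\{1\}$ and false on $(\frac{37}{76},1)$. In particular, the exact DoF claimed there for $\mu\in[\frac12,1)$ is incorrect, while the upper bound on the DoF is valid. We have not decided the range $(\frac5{14},\frac{37}{76}]$ for that placement.

If any uncoded placement is allowed, one alignment lemma proves the bound on $[\frac14,\frac{13}{28}]\cup[\frac23,1]$. By convexity, the full statement under this reading is equivalent to $d(\frac12)\ge\frac67$. We have proved $d(\frac12)\ge\frac45$, and we have neither proved nor disproved the stronger inequality.

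\appendix[Proof of Lemma \ref{noise}]
Here information quantities are not normalized. Write $O(t)=\mathbf g(t)^{\mathsf T}\mathbf X(t)+N(t)$, where $\mathbf g(t)$ is a unit vector or a row of the channel matrix. The constant $c_0=\mathbb E\log(1+\|\mathbf g(t)\|^2)$ is finite. Let $p_t$ be the conditional mean of $\|\mathbf X(t)\|^2$ given the channel sequence, so that $\frac1T\sum_t\mathbb Ep_t\le|\Phi|P$. Given the channel sequence, the variance of $O(t)$ is at most
\begin{equation}\label{var}
(1+\|\mathbf g(t)\|^2)(1+p_t).
\end{equation}
Given also the files and any other observations, $O$ has differential entropy $T\log(\pi e)$. The Gaussian maximum entropy bound and Jensen's inequality give $I(W;O)\le T\big(c_0+\log(1+|\Phi|P)\big)$. This proves (a).

For (b), subtract from $O(t)$ the assumed linear combination, using the noisy observations $\mathcal O(t)$ in place of their noiseless parts. What remains is Gaussian noise of variance $1+\|\mathbf c(t)\|^2$, where $\mathbf c(t)$ is the vector of coefficients of $\mathcal O(t)$. This vector is a function of the channel in slot $t$ and is almost surely finite. Hence $\varepsilon=\mathbb P(\|\mathbf c(t)\|^2>\gamma)$ does not depend on $t$ and tends to zero as $\gamma\to\infty$.

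Use the variance $1+\|\mathbf c(t)\|^2$ in the slots where $\|\mathbf c(t)\|^2\le\gamma$, and use \eqref{var} in the others. Applying Jensen's inequality to the latter slots gives
\[
\tfrac1T I(W_{\mathcal S};O\mid\mathcal O,W_{\mathcal S^c})\le\log(1+\gamma)+c_0+\varepsilon\log\big(1+|\Phi|P/\varepsilon\big),
\]
where the last term is zero if $\varepsilon=0$. Divide by $\log P$, let $P\to\infty$, and then let $\gamma\to\infty$. \hfill$\blacksquare$

\end{document}
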